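\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\s}{\sigma}
\newcommand{\cu}[1]{{\cup_{#1}}}
\newcommand{\ca}[1]{{\cap_{#1}}}

\title{On knots of bounded skein depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that infinitely many knots have a skein resolving tree of depth
at most six. This answers the finiteness question for skein depth in the
negative. The examples come from infinitely many skein triples in which two
of the three links stay fixed. We also classify the knots of depth three.
\end{abstract}

\maketitle

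\section{Introduction}

Three oriented links $(L_+,L_-,L_0)$ in $S^3$ form a \emph{skein triple}
if they agree outside a ball, inside which they show a positive crossing,
a negative crossing, and the oriented resolution. Conway's relation
expresses the Alexander polynomial of $L_\pm$ in terms of those of
$L_\mp$ and $L_0$, and by repeating this step one can reduce any link to
unlinks. The process is recorded by a binary tree, called a
\emph{resolving tree}. The least depth of such a tree is the
\emph{depth} of the link.

Scharlemann and Thompson~\cite{ST}, who call this invariant the height,
showed that it bounds the genus. Links of depth one and two have been
classified~\cite{BS}, \cite{ST}, \cite{Thompson}, and there are only
finitely many of them with a given number of components. The depth of
positive braid closures is computed in~\cite{KKO}, and further bounds are
given in~\cite{Jablonowski}. These results leave open whether finiteness
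persists at every depth, and also what happens at depth three; compare the
unsolved questions in~\cite[Section~6.3]{Adams}.

There are good reasons to expect finiteness. Knots of bounded depth have
only finitely many HOMFLY polynomials, and only finitely many knot Floer
homology groups (Proposition~\ref{prop:Bounds}). These invariants do not
themselves determine a knot up to finite ambiguity, as shown by
Kanenobu~\cite{Kanenobu} and by Hedden and Watson~\cite{HW}; see
also~\cite{Watson}, \cite{Matsushima}. However, in those families the
invariants are compared by undoing a twist region one step at a time, and
the resulting trees grow with the number of twists.

Our main result is that finiteness fails. Let $Q$ denote the square knot,
the connected sum of the two trefoils.

\begin{theorem}
\label{thm:Main}
There are a two-component link $L$ and pairwise distinct knots
$K_0,K_1,K_2,\dots$ such that $(Q,K_n,L)$ is a skein triple for every $n$.
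Each $K_n$ has depth at most six, and all but finitely many of the $K_n$
are hyperbolic.
\end{theorem}

The knots $K_n$ have resolving trees which are identical below the root.
They are distinguished by the Kauffman polynomial. Adding split unknots
gives infinitely many links of depth at most six with any prescribed
number of components. It follows that depth does not bound the crossing
number. Nor does it bound the braid index, since only finitely many knots
have a given genus and braid index~\cite{BM}, \cite{Ito}.

In the other direction, finiteness for knots does extend to depth three.

\begin{theorem}
\label{thm:Three}
The knots of depth three are $5_2$, $6_1$, and their mirror images.
\end{theorem}

Thus the first depth at which there are infinitely many knots is four,
five or six. We do not determine which.

Theorem~\ref{thm:Main} gives infinitely many inequivalent band surgeries
from $Q$ to $L$. It is an analogue for bands of Osoinach's
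theorem~\cite{Osoinach} that infinitely many knots can have the same Dehn
surgery, and it follows his principle: one twists in opposite senses along
two curves which cobound an annulus before the surgery, and a different
annulus after it. Pairs of opposite twist regions also appear in
Kanenobu's knots. The new ingredient is a configuration in which both
annuli exist for a single band.

The same diagrams give infinitely many knots with a crossing whose two
\emph{unoriented} resolutions are $Q$ and $L$ (take $k=1$ in
Theorem~\ref{thm:Family}). Had such a family been impossible, an induction
on the determinant would have proved Greene's conjecture~\cite{Greene}
that only finitely many quasi-alternating links have a given determinant.
We make no claim about that conjecture itself.

Section~\ref{sec:Trees} collects some properties of the depth and fixes
notation for tangles. In Section~\ref{sec:Family} we construct the knots
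$K_n$ and prove a more precise form of Theorem~\ref{thm:Main}.
Theorem~\ref{thm:Three} is proved in Section~\ref{sec:Three}.

\section{Resolving trees and tangles}
\label{sec:Trees}

Links are oriented and are considered up to isotopy.

\begin{defn}
A \emph{resolving tree} for a link is a finite rooted binary tree whose
vertices are labelled by links, as follows. The root is labelled by the
given link and the leaves are labelled by unlinks. Each vertex which is
not a leaf is labelled by $L_\pm$, and its children by $L_\mp$ and $L_0$,
for some skein triple $(L_+,L_-,L_0)$. The depth of the tree is the
largest number of edges between the root and a leaf. We write $\dep(L)$
for the least depth of a resolving tree for $L$.
\end{defn}

Hopf links have depth one. The trefoils and the figure-eight knot have
depth at most two, and hence so does every knot with a diagram of at most
four crossings. For knots $K$ and $K'$ we have
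\begin{equation}
\label{eq:Sum}
\dep(K\# K')\le \dep(K)+\dep(K').
\end{equation}
Indeed, we can resolve $K$ while carrying $K'$ along in a small ball. This
leaves copies of $K'$ together with split unknots, which we then resolve.

We next recall what the depth controls. Let $\HFKa$ denote knot Floer
homology with coefficients in $\Z/2\Z$. For the $\ell$-component unlink it
has rank $2^{\ell-1}$ and lies in Alexander grading zero. For a knot, its
largest Alexander grading is the genus~\cite{OSGenus}.

For a skein triple there is an exact triangle relating $\HFKa(L_+)$,
$\HFKa(L_-)$ and a third group~\cite{OSKnots}, \cite{OSSkein}; see
also~\cite[Chapter~9]{OSS}. The third group is $\HFKa(L_0)$ if $L_0$ has
more components than $L_\pm$. Otherwise it is the tensor product of
$\HFKa(L_0)$ with a fixed bigraded space, of ranks $1,2,1$ in Alexander
gradings $-1,0,1$. The maps preserve the Alexander grading and are
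homogeneous of fixed degrees in the Maslov grading. The following
consequence is standard; its last assertion is due to~\cite{ST}.

\begin{prop}
\label{prop:Bounds}
For fixed $\ell$ and $d$, only finitely many bigraded groups occur as
$\HFKa$ of an $\ell$-component link of depth at most $d$. They are
supported in Alexander gradings $s$ with $2|s|\le d+\ell-1$. In
particular, $2g(K)\le\dep(K)$ for every knot $K$.
\end{prop}

\begin{proof}
Use induction on $d$, for all $\ell$ at once. Two terms of the exact
triangle leave finitely many possibilities for the remaining one. If $L_0$
has $\ell+1$ components, the third group is supported where
$2|s|\le (d-1)+\ell$. If $L_0$ has $\ell-1$ components, it is supported
where $2|s|\le (d-1)+(\ell-2)+2$.
\end{proof}

\subsection{Tangle diagrams}

We describe unoriented tangle diagrams by words, in which $ST$ means $S$
stacked on top of $T$. Strands are numbered from the left at each level.
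The letter $\s_i$ is the usual braid generator, which is a positive
crossing when both strands point upwards. The letter $\cu{i}$ inserts a
local minimum whose two ends occupy positions $i$ and $i+1$. The letter
$\ca{i}$ joins the strands in these positions by a local maximum, and
$e_i=\cu{i}\ca{i}$. Let $T^*$ be the diagram $T$ rotated through $\pi$ in
its plane. On $m$ strands, this reverses words and replaces $\s_i$ by
$\s_{m-i}$.

We write $=$ for regular isotopy, and $\simeq$ for isotopy fixing the
endpoints. We use freely the braid relations, the exchange of heights of
distant letters (for instance $\s_4\cu2=\cu2\s_2$), the removal of curls
$\s_i\cu{i}\simeq\cu{i}$, and the relations
\begin{equation}
\label{eq:Moves}
\ca{i}\cu{i\pm1}=1,\qquad
\s_i^{\pm1}\cu{i+1}=\s_{i+1}^{\mp1}\cu{i},\qquad
\ca{i+1}\s_i^{\pm1}=\ca{i}\s_{i+1}^{\mp1}.
\end{equation}

We need four crossingless diagrams with no lower endpoints. They are
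determined by the way they pair their upper endpoints:
\begin{align*}
B&=(12)(34), & C&=(14)(23)(56)=\cu2B=\cu5N,\\
N&=(14)(23), & E&=(16)(23)(45)=\cu2N=\cu4N.
\end{align*}
By Equation~\eqref{eq:Moves},
\begin{equation}
\label{eq:Nested}
\s_1N=\s_3N,\qquad \s_2B=\s_1^{-1}N.
\end{equation}

Put
\[
\gamma=\s_2\s_1^2\s_2,\qquad \bar\gamma=\s_4\s_5^2\s_4.
\]
Both braids commute with $\s_1$ and $\s_5$, and $\gamma^*=\bar\gamma$ on
six strands. The full twists on the first three and the first four strands
are $\s_1^2\gamma$ and $\s_1^2\gamma\s_3\gamma\s_3$. Pulling a local
minimum through these full twists gives
\begin{equation}
\label{eq:Pull}
\gamma^{-1}\cu2\simeq\s_1^2\cu2,\qquad
\gamma^{-1}\cu3\simeq\s_3\gamma\cu3.
\end{equation}

Finally, a diagram $T$ with no lower endpoints and $m$ upper endpoints
represents a tangle in a ball. If $\beta$ is a braid, the isotopy class of
$\beta T$ depends only on $T$ and on the image of $\beta$ in the mapping
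class group of the sphere with $m$ marked points. In that group we have
\begin{align}
\label{eq:SphereSix}
&\gamma\s_3\bar\gamma\s_3=1 &&(m=6),\\
\label{eq:SphereFour}
&\s_1^2=\s_3^2,\qquad \gamma=\s_1^{-2},\qquad
\s_1\s_2^2\s_1=\s_2^{-2} &&(m=4).
\end{align}
The braid in Equation~\eqref{eq:SphereSix} is conjugate by $\s_2\s_1$ to
the usual spherical relator $\s_1\cdots\s_4\s_5^2\s_4\cdots\s_1$. The
first relation in Equation~\eqref{eq:SphereFour} holds because a curve
around two of four points is also a curve around the other two. The
remaining relations say that the twist about a curve around three of the
four points is trivial.

\section{Proof of the main theorem}
\label{sec:Family}

We deduce Theorem~\ref{thm:Main} from a statement about an explicit family
of diagrams. Let
\[
R=\s_4\s_3^2\s_4\,C.
\]
This tangle consists of two parallel strands running from positions $1,2$
to positions $4,3$, and an arc from $5$ to $6$ which clasps them both. A
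half twist can be slid along the parallel strands. In symbols,
$\s_4\s_3^2\s_4$ commutes with $\s_1$ and $\s_3$, so
Equation~\eqref{eq:Nested} gives
\begin{equation}
\label{eq:Slide}
\s_1R=\s_3R,\qquad R^*\s_5=R^*\s_3.
\end{equation}
For $n\in\Z$, and for $X$ equal to $e_3$ or to a power of $\s_3$, define
the link diagram
\[
D_n(X)=R^*\,\s_1^{2n}\s_5^{1-2n}\,\gamma X\gamma^{-1}\,R.
\]
Tracing the strands shows that $D_n(\s_3^k)$ is a knot for every $k$. When
$X$ is $1$, $\s_3^2$ or $e_3$, we orient $D_n(X)$ so that the six strands
at the top of $R$ point
\begin{equation}
\label{eq:Orient}
(\uparrow,\downarrow,\uparrow,\downarrow,\downarrow,\uparrow).
\end{equation}

\begin{theorem}
\label{thm:Family}
The diagrams $D_n(X)$ have the following properties.
\begin{enumerate}
\item For every $n$, $D_n(1)$ represents the square knot $Q$.
\item The oriented link $L$ represented by $D_n(e_3)$ is independent of
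$n$, and $\dep(L)\le5$.
\item For $k\ne0$, the Dubrovnik form of the Kauffman polynomial of
$D_n(\s_3^k)$, in the variables $a$ and $z=q-q^{-1}$, equals
\[
\lambda_k+\mu_k\,(q^{4n}+q^{-4n}),
\]
where $\lambda_k,\mu_k\in\Q(a,q)$ are independent of $n$ and $\mu_k\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, assuming
Theorem~\ref{thm:Family}]
Let $K_n=D_n(\s_3^2)$ for $n\ge0$. These knots are pairwise distinct by
part~(3). The two strands in $X=\s_3^2$ point in opposite directions, so
both of its crossings are negative. Switching one of them gives $D_n(1)$,
and its oriented resolution gives $D_n(e_3)$. Hence $(Q,K_n,L)$ is a skein
triple. Equation~\eqref{eq:Sum} gives $\dep(Q)\le4$, and so
$\dep(K_n)\le6$.

It remains to check hyperbolicity. By the skein relation, all the $K_n$
have the same Alexander polynomial, so only finitely many are torus knots.
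Each has bridge number at most three, since its diagram has three maxima.
By Schubert's theorems~\cite{Schubert}, a satellite knot of bridge number
at most three is a connected sum of two two-bridge knots, and only
finitely many such sums have a given determinant. All the remaining $K_n$
are hyperbolic~\cite{Thurston}.
\end{proof}

\subsection{The two fixed links}

The twists $\s_1^{2n}$ and $\s_5^{-2n}$ cancel in $D_n(1)$ and in
$D_n(e_3)$, for different reasons. In the first diagram they lie on the
same pair of parallel strands. In the second they lie on a sphere which
meets the link in only four points.

\begin{lemma}
\label{lem:Square}
For every $n$, $D_n(1)$ represents $Q$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:Slide}, $D_n(1)=R^*\s_3R$. Using
$\s_3^2\s_2\s_3=\s_2\s_3\s_2^2$ and $\ca4\s_3\s_4=\ca3$, we find
\begin{align*}
R^*\s_3R
&=B^*\ca4\,\s_2\s_3^2\s_2\,\s_3\,\s_4\s_3^2\s_4\,\cu2B\\
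&=B^*\ca4\,\s_2^2\s_3\s_4\,\s_2^2\s_3^2\,\s_4\,\cu2B\\
&=B^*\s_2^2\,\bigl(\ca3\s_2^2\s_3^2\cu2\bigr)\,\s_2B.
\end{align*}
The factor in parentheses is isotopic to $\ca3\s_2\s_3^{-1}\s_2\cu3$,
which is a trefoil tied in the second strand. Deleting it leaves the
trefoil $B^*\s_2^3B$. So $D_n(1)$ is a sum of two trefoils.

Moreover, $\ca3R\simeq B$, so $R^*e_3R$ is the two-component unlink. It
differs from $R^*\s_3R$ by one band. Hence our knot is ribbon, and the two
trefoils have opposite signatures.
\end{proof}

Consider now the four-ended tangle
\[
T=\ca3\gamma^{-1}R.
\]
It has no closed components, and by Equation~\eqref{eq:Orient} its ends
point $(\uparrow,\downarrow,\downarrow,\uparrow)$.

\begin{lemma}
\label{lem:Link}
For every $n$, $D_n(e_3)$ represents the oriented link $L=T^*T$.
\end{lemma}

\begin{proof}
We have $T^*=R^*\bar\gamma^{-1}\cu3$. Applying
Equations~\eqref{eq:SphereSix}, \eqref{eq:Slide}
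and~\eqref{eq:SphereFour} in turn, we get
\begin{align*}
D_n(e_3)
&=R^*\,\s_1^{2n}\s_5^{1-2n}\,\gamma\,\cu3T\\
&\simeq R^*\,\s_1^{2n}\s_5^{1-2n}\,\s_3^{-1}\bar\gamma^{-1}\cu3T\\
&=R^*\,\s_1^{2n}\s_5^{-2n}\,\bar\gamma^{-1}\cu3T\\
&=T^*\,\s_1^{2n}\s_3^{-2n}\,T\ \simeq\ T^*T.
\end{align*}
These isotopies preserve the orientation of the factor $T$, which
determines the orientation of the whole link.
\end{proof}

\begin{lemma}
\label{lem:Depth}
The link $L$ has depth at most five.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:Orient}, the two strands in the factor $\s_3^2$ of
$R$ point in opposite directions. Switching one of these crossings
replaces $\s_3^2$ by $1$, and resolving it replaces $\s_3^2$ by $e_3$.
Call the tangles so obtained from $T$ respectively $T_1$ and $T_0$. By
Equations~\eqref{eq:Pull} and~\eqref{eq:SphereFour}, together with
$\s_1B\simeq B$,
\[
T_1=\ca3\gamma^{-1}\cu2\,\s_2^2B\simeq\s_1^2\s_2^2B\simeq\s_1\s_2^{-2}B.
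\]
Next, $\ca3\s_4C=\s_2B$, and $\gamma$ commutes with $\s_4$. Hence
\begin{align*}
T_0&=\ca3\s_4\gamma^{-1}\cu3\,\s_2B
\simeq\ca3\s_4\s_3\gamma\cu3\,\s_2B\\
&=\gamma\s_2B\simeq\s_1^{-2}\s_2B=\s_1^{-3}N.
\end{align*}

The upper half $T^*$ of $L$ is oriented by rotating $T$ and then reversing
both arcs. Reversing both arcs does not affect the oriented resolution, so
the corresponding crossing of $T^*$ yields $T_1^*$ and $T_0^*$. Thus two
levels of a resolving tree take $L$ to the four links $T_i^*T_j$. It is
enough to show that each has depth at most three.

The link $T_0^*T_0\simeq N^*\s_1^{-6}N$ is a $(2,6)$ torus link whose two
strands are oppositely oriented. Three crossing changes unlink it, and at
each step the resolution is an unknot. So its depth is at most three.

The link $T_0^*T_1\simeq N^*\s_1^{-2}\s_2^{-2}B$ is a knot with a
four-crossing diagram, and so is its rotation $T_1^*T_0$. Both have depth
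at most two.

Finally, $T_1^*T_1\simeq B^*\s_2^{-2}\s_3\s_1\s_2^{-2}B$. Just below the
letter $\s_1$, the strands point
$(\downarrow,\uparrow,\downarrow,\uparrow)$. Switching a crossing of the
lower factor $\s_2^{-2}$ gives the Hopf link $B^*\s_2^{-2}B$. Resolving it
replaces $\s_2^{-2}B$ by $e_2B=N$, and gives the four-crossing knot
diagram $B^*\s_2^{-2}\s_1^2N$. So this link also has depth at most three.
\end{proof}

\subsection{The Kauffman polynomial}

We work over the field $\Q(a,q)$, and put $z=q-q^{-1}$ and
$\delta=1+(a-a^{-1})/z$. Let $W_m$ be the vector space spanned by regular
isotopy classes of diagrams with no lower endpoints and $m$ upper
endpoints, subject to the Dubrovnik relations. These say that locally
\[
\s-\s^{-1}=z(1-e),
\]
that a positive or negative curl contributes a factor $a$ or $a^{-1}$, and
that a split circle contributes $\delta$. In particular
$\s_i\cu{i}=a^{-1}\cu{i}$.

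By~\cite{Kauffman}, $W_0$ is one-dimensional, spanned by the empty
diagram. So a closed diagram has a scalar value, and the Dubrovnik
polynomial of a knot is $a^{-w}\delta^{-1}$ times the value of any diagram
of writhe $w$. We regard $R^*$ and $E^*$ as linear functionals on $W_6$.
The usual crossing switching argument shows that $W_4$ is spanned by $B$,
$N$ and $\s_1N$. Therefore $\s_1=\s_3$ as operators on $W_4$.

As in the Birman--Wenzl algebra~\cite{BW}, we have
\begin{equation}
\label{eq:Quadratic}
\s_i^2=1+z\s_i-za^{-1}e_i.
\end{equation}
Thus $\s_i$ is diagonalizable, with eigenvalues among $q$, $-q^{-1}$ and
$a^{-1}$, and $e_i/\delta$ is the projection to its $a^{-1}$-eigenspace.
Let $W_{s,t}\subset W_6$ be the subspace on which $\s_1=s$ and $\s_5=t$,
and let $R_{s,t}$ be the component of $R$ in it. These subspaces are
preserved by $\gamma$, $\bar\gamma$ and $\s_3$. Setting
\[
h=\gamma\s_3\gamma^{-1},
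\]
we see that the value of our diagram is
\begin{equation}
\label{eq:Expand}
D_n(\s_3^k)=\sum_{s,t}s^{2n}t^{1-2n}\,R^*h^kR_{s,t}.
\end{equation}

The terms with $s=t$ are independent of $n$. The terms with
$s=a^{-1}\ne t$ vanish. Indeed, $\ca1R\simeq B$, so $e_1R$ is a multiple
of the diagram $(12)(34)(56)$, on which $\s_5=a^{-1}$; hence $R_{s,t}=0$.
By the rotated argument, $R^*$ vanishes on $W_{s,t}$ when $t=a^{-1}\ne s$.
Two terms remain.

\begin{lemma}
\label{lem:Mixed}
For each $k\ne0$ there is a non-zero $c_k\in\Q(a,q)$ such that
\[
R^*h^kR_{x,y}=x\,c_k
\]
for both orderings $(x,y)$ of the pair $q,-q^{-1}$.
\end{lemma}

\begin{proof}
Note that $x+y=z$ and $xy=-1$. Write $V=W_{x,y}$ and $\s=\s_3|_V$. The map
$\ca3$ takes $V$ to the subspace of $W_4$ on which $\s_1=x$ and $\s_3=y$,
which is zero. So $e_3$ vanishes on $V$, and there
\begin{equation}
\label{eq:Hecke}
\s^2=z\s+1,\qquad h^2=zh+1.
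\end{equation}
Let $u$ be the component of $E$ in $V$, and let $v=\s^{-1}u$.

We first compute $h$ on $u$ and $v$. For this we need the curls in two
earlier isotopies. Equation~\eqref{eq:Moves} gives
\[
\s_1^2\gamma\cu2=(\s_2\s_1)^3\cu2=a^{-2}\cu2.
\]
In the same way $\s_5^2\bar\gamma\cu4=a^{-2}\cu4$ and
$\ca2\s_1^2\gamma=a^{-2}\ca2$. Consequently
\begin{equation}
\label{eq:Eigen}
\gamma u=a^{-2}x^{-2}u,\qquad \bar\gamma u=a^{-2}y^{-2}u,\qquad
E^*\gamma|_V=a^{-2}x^{-2}E^*|_V.
\end{equation}
Also, $\s_1\cdots\s_4\s_5^2\s_4\cdots\s_1$ acts on $W_6$ by $a^{-2}$. To
see this, sweep the loop in the first strand around the tangle below it;
this leaves two negative curls, as it does for $\s_1^2\cu1$. The conjugate
$\gamma\s_3\bar\gamma\s_3$ therefore acts by $a^{-2}$ too, and
\begin{equation}
\label{eq:GammaSigma}
\gamma\s u=a^{-2}\s^{-1}\bar\gamma^{-1}u=y^2v.
\end{equation}
Equations~\eqref{eq:Hecke}, \eqref{eq:Eigen} and~\eqref{eq:GammaSigma} now
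give
\begin{equation}
\label{eq:h}
hu=a^2v,\qquad hv=a^{-2}u+zv.
\end{equation}

Next we express $R$ in terms of $E$. By Equation~\eqref{eq:Quadratic},
\[
\s_4\s_3^2\s_4=1+z\s_4-za^{-1}e_4+z\s_4\s_3\s_4-za^{-1}\s_4e_3\s_4.
\]
By Equations~\eqref{eq:Moves} and~\eqref{eq:Nested},
\begin{align*}
\s_4C&=\s_5^{-1}E, & \s_4\s_3\s_4C&=\s_3\s_4\s_1C=\s_1\s_3\s_5^{-1}E,\\
e_4C&=E, & \s_4e_3\s_4C&=\s_4\cu3\s_2B=\s_1^{-1}\s_3^{-1}E.
\end{align*}
Hence
\[
R=C+z\bigl(\s_5^{-1}-a^{-1}+\s_1\s_3\s_5^{-1}
-a^{-1}\s_1^{-1}\s_3^{-1}\bigr)E.
\]
The diagram $C$ has no component in $V$, since $\s_5C=a^{-1}C$. On $V$ we
substitute $\s_1=x$, $\s_5^{-1}=-x$ and $\s_3=z+\s^{-1}$. Rotating the
diagrams exchanges $\s_1$ with $\s_5$, and gives the corresponding formula
for $R^*$. With $\rho_x=-z(x^2+a^{-1}x^{-1})$, and $\rho_y$ defined
likewise, the results are
\begin{equation}
\label{eq:Ends}
R_{x,y}=\rho_x\,(xu+v),\qquad R^*|_V=\rho_y\,\psi,
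\quad\text{where }\psi=E^*\circ(y+\s^{-1}).
\end{equation}

We now evaluate $\psi$. On two strands, the projection to the
$x$-eigenspace of the crossing is $(\s_i-y)(1-e_i/\delta)/(x-y)$. Closing
up one of its strands leaves the other multiplied by
\[
t_x=\frac{a-y\delta-(a^{-1}-y)/\delta}{x-y}.
\]
This is non-zero, since its numerator is asymptotic to $ax/z$ as
$a\to\infty$. Define $t_y$ by exchanging $x$ and $y$. In $E^*u$, the arcs
$(23)$ and $(45)$ close up one strand of each of the two projections, and
a single circle remains. So
\[
E^*u=\delta\,t_xt_y.
\]
Apply $E^*$ to Equation~\eqref{eq:GammaSigma} and use
Equation~\eqref{eq:Eigen}. This gives $E^*\s u=a^2E^*v$. Since
$\s u=zu+v$, it follows that $E^*v=zE^*u/(a^2-1)$, and so
\begin{equation}
\label{eq:Psi}
\psi(u)=yE^*u+E^*v=x\,\frac{1-a^2y^2}{a^2-1}\,\delta\,t_xt_y.
\end{equation}
Equation~\eqref{eq:Hecke} gives $(y+\s^{-1})(x+\s^{-1})=0$. Therefore
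$\psi(xu+v)=0$, that is, $\psi(v)=-x\psi(u)$. By Equation~\eqref{eq:h},
\begin{align*}
\psi\bigl(h(xu+v)\bigr)&=\bigl(a^{-2}-x(a^2x+z)\bigr)\psi(u)\\
&=(1+a^{-2})(1-a^2x^2)\,\psi(u).
\end{align*}

Finally, Equation~\eqref{eq:Hecke} shows that on $V$ the operator $h^k$
differs from $\frac{x^k-y^k}{x-y}\,h$ by a scalar. The scalar contributes
nothing, because $\psi(xu+v)=0$. Combining this with
Equations~\eqref{eq:Ends} and~\eqref{eq:Psi}, we obtain
$R^*h^kR_{x,y}=x\,c_k$, where
\[
c_k=\frac{x^k-y^k}{x-y}\cdot\rho_x\rho_y\cdot
\frac{(1+a^{-2})(1-a^2x^2)(1-a^2y^2)}{a^2-1}\cdot\delta\,t_xt_y.
\]
This expression is symmetric in $x$ and $y$, and every factor is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Family}]
Parts (1) and (2) are Lemmas~\ref{lem:Square}, \ref{lem:Link}
and~\ref{lem:Depth}. For part~(3), note that
$x^{2n}y^{1-2n}\cdot x=-x^{4n}$. By Equation~\eqref{eq:Expand} and
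Lemma~\ref{lem:Mixed}, the value of $D_n(\s_3^k)$ is the sum of
$-c_k(q^{4n}+q^{-4n})$ and a term independent of $n$.

It remains to compare writhes. Strands $1$ and $2$ are joined by an arc of
$R^*$, and strands $5$ and $6$ by an arc of $R$. So both pairs are
oppositely oriented, and $\s_1^{2n}\s_5^{1-2n}$ contributes $-1$ to the
writhe. The rest of the oriented diagram does not depend on $n$. Hence
neither does the writhe, and part~(3) follows.
\end{proof}

\section{Knots of depth three}
\label{sec:Three}

A crossing change on a knot $K$ is a full twist along a \emph{crossing
disk}, which meets $K$ in two points of opposite sign. We use the
following consequence of Gabai's theorem on Dehn
filling~\cite[Corollary~2.4]{Gabai}; see the proof
of~\cite[Theorem~1.4]{ST}.

\begin{theorem}[Gabai, Scharlemann--Thompson]
\label{thm:Gabai}
If $K'$ is obtained from the knot $K$ by a crossing change, then $K$ has a
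Seifert surface of genus $\max\{g(K),g(K')\}$ which is disjoint from the
boundary of the crossing disk.
\end{theorem}

Such a surface meets the disk in one arc $\alpha$, and possibly some
circles. After shrinking the disk to a thin neighborhood of $\alpha$, only
the arc remains. Inserting a full twist in the surface along $\alpha$ then
gives a Seifert surface for $K'$. Cutting along $\alpha$ gives one for the
oriented resolution.

\begin{lemma}
\label{lem:Annulus}
Let $A\subset S^3$ be an annulus whose oriented boundary has depth
$d\le2$. Then $A$ is unknotted and has at most $d$ full twists.
\end{lemma}

\begin{proof}
We claim that a link of depth at most one has unknotted components. This
is clear for a component unless the crossing at the root of the tree is a
self-crossing of that component. In that case, deleting the other
components shows that it has depth at most one, so it is unknotted by
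Proposition~\ref{prop:Bounds}.

Now at most one crossing change takes $\partial A$ to a link of depth at
most one. This leaves the knot type of at least one component unchanged,
so the core of $A$ is unknotted. Also, at most $d$ crossing changes take
$\partial A$ to an unlink, so its linking number has absolute value at
most $d$.
\end{proof}

Let $P(f,e)$ be a plumbing of two unknotted annuli with $f$ and $e$ full
twists. Its boundary is the unknot if $fe=0$. It is a trefoil or the
figure-eight knot if $|fe|=1$. It is $5_2$, $6_1$ or one of their mirrors
if $|fe|=2$.

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
Let $K$ be a non-trivial knot of depth $d\le3$. By
Proposition~\ref{prop:Bounds}, $d$ is two or three and $g(K)=1$. The
children of $K$ in a minimal resolving tree are a knot $K'$ and a
two-component link $L_0$, both of depth less than $d$. In particular
$g(K')\le1$.

Theorem~\ref{thm:Gabai} gives genus one Seifert surfaces $F$ and $F'$ for
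$K$ and $K'$, which differ by a full twist along an arc $\alpha$. This arc
does not cut off a disk, since $K\ne K'$. So cutting either surface along
$\alpha$ gives an annulus bounded by $L_0$. By Lemma~\ref{lem:Annulus},
its core $J$ is unknotted, and its twisting $f$ satisfies $|f|\le d-1$.

Up to isotopy, $\alpha$ is the only essential arc in $F'$ disjoint from
$J$. Thus, if $F'=P(f,e)$ with $J$ the core of the first annulus, then
$\alpha$ is a cocore of the second, and $F=P(f,e\pm1)$.

Suppose first that $K'$ is the unknot. Then $F'$ is compressible, so it is
isotopic to the boundary of a solid torus with a disk removed. If the
solid torus were knotted, the unknotted curve $J$ would be its meridian.
The meridian disk is disjoint from $\alpha$, so it would compress $F$ as
well, and $K$ would be trivial. Hence the torus is standard. Since $J$ is
unknotted, it meets the boundary of a meridian disk of one of the two
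complementary solid tori exactly once. This exhibits $F'$ as $P(f,0)$, and
so $F=P(f,\pm1)$ with $|f|\le d-1$. When $d=2$, the knot $K'$ is
necessarily trivial. We recover the known fact that the knots of depth two
are the trefoils and the figure-eight knot.

The remaining case is that $d=3$ and $K'$ is a trefoil or the figure-eight
knot. Then $F'$ is the fiber surface, a plumbing of two Hopf bands. The
self-linking form on $H_1(F')$ is, up to sign, the norm form of the ring
$\Z[\frac{1+\sqrt{-3}}2]$ or $\Z[\frac{1+\sqrt5}2]$ respectively. This
form $r^2+rs\pm s^2$ is odd on primitive vectors. So $|f|=1$, and $[J]$ is
a unit.

The monodromy acts as multiplication by a primitive sixth root of unity in
the first ring, and by $(\frac{1+\sqrt5}2)^{\pm2}$ in the second. In both
cases its powers act transitively, up to sign, on the units of a given
norm. The cores of the two Hopf bands realize each norm that a unit can
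have. A non-separating curve in a once-punctured torus is determined by
its homology class, and the monodromy is realized by an isotopy of $S^3$.
We may therefore take $J$ to be one of these cores. So $F'=P(f,e)$ with
$|f|=|e|=1$. As $K$ is non-trivial, $F=P(f,2e)$.

In every case, a knot of depth three bounds some $P(f,e)$ with $|fe|=2$.
Conversely, consider such a knot, and a crossing in its band with two full
twists. Switching this crossing gives a trefoil or the figure-eight knot,
and resolving it gives a Hopf link. So the depth is at most three, and it
is exactly three by the classification in depth two.
\end{proof}

\end{document}
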